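\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\F}{\mathbb F}
\newcommand{\Hext}{\mathcal H_{\mathrm{ext}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\begin{document}
\title[Exact thresholds for perfect matchings]{Exact minimum degree thresholds for perfect matchings in hypergraphs with linearly many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is an absolute constant $C$ such that, for all $1\le \ell<k$ and all $n\ge Ck$ divisible by $k$, the minimum $\ell$-degree forcing a perfect matching in a $k$-uniform hypergraph on $n$ vertices is given exactly by the parity and space barriers. This was known for fixed $k$ and sufficiently large $n$, by work of Treglown and Zhao and of Han, Lu, Wang and Yuan. The formula fails for $n=2k$. The proof reduces the problem to bounded uniformity by a random partition, and uses a stability form of Feige's inequality and a direct sum testing theorem.
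\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a $k$-uniform hypergraph (a \emph{$k$-graph}) on a set $V$ of $n$ vertices, where $k$ divides $n$. A \emph{perfect matching} is a partition of $V$ into edges. For $1\le\ell<k$, let $\delta_\ell(H)$ be the largest $d$ such that every $\ell$-set of vertices lies in at least $d$ edges. We ask how large $\delta_\ell(H)$ can be if $H$ has no perfect matching.

There are two standard constructions. For $\emptyset\ne A\subsetneq V$ and $c\in\F_2$, let $P(A,c)$ consist of the $k$-sets $e$ with $|e\cap A|\equiv c\pmod 2$. If $|A|+cn/k$ is odd, then $P(A,c)$ has no perfect matching. These \emph{parity barriers} form the family $\Hext(n,k)$ of Treglown and Zhao~\cite{TZ1}, and $\delta(n,k,\ell)$ denotes the largest minimum $\ell$-degree among them. The \emph{space barrier} consists of the $k$-sets meeting a fixed set of $n/k-1$ vertices. Its minimum $\ell$-degree is
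\[
\sigma(n,k,\ell):=\binom{n-\ell}{k-\ell}-\binom{n-\ell-n/k+1}{k-\ell}.
\]
So the weakest bound on $\delta_\ell(H)$ that could force a perfect matching is
\begin{equation}\label{main}
\delta_\ell(H)>\max\{\delta(n,k,\ell),\,\sigma(n,k,\ell)\}.
\end{equation}

For fixed $k$ and large $n$ the problem is now solved. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} settled the case $\ell=k-1$. Sharpening an asymptotic result of Pikhurko~\cite{Pik}, Treglown and Zhao proved that $\delta_\ell(H)>\delta(n,k,\ell)$ suffices when $\ell\ge k/2$, first for $k$ divisible by $4$ in~\cite{TZ1} and then for all $k$ in~\cite{TZ2}. They conjectured in~\cite{TZ3} that \eqref{main} suffices for every $\ell$; special cases were proved in~\cite{FLMW,Khan3,Khan4,KOT,TZ3}, among others. The asymptotic version, conjectured by H\`an, Person and Schacht~\cite{HPS}, follows via~\cite{AFH,FJ} from the recent proofs of Feige's conjecture by Fu et al.~\cite{Fu} and Nie and Wei~\cite{NW}. Han, Lu, Wang and Yuan then settled the remaining cases of the exact conjecture.

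\begin{thm}[\cite{HLWY}; see the introduction of \cite{HLWY2}]\label{old}
For each $k\ge3$ there is $n_0(k)$ such that, for $1\le\ell<k$ and $n\ge n_0(k)$ divisible by $k$, every $n$-vertex $k$-graph satisfying \eqref{main} has a perfect matching.
\end{thm}

These results treat $k$ as a constant, and their tools (the removal lemma in~\cite{TZ1}, and more generally absorption and the nibble) need $n$ to be far larger than $k$. Our main result is that $n_0(k)$ can be taken linear in $k$, for every $\ell$.

\begin{thm}\label{mainthm}
There is an absolute constant $C$ with the following property. Let $k\ge3$ and $1\le\ell<k$, and let $n\ge Ck$ be divisible by $k$. Then every $n$-vertex $k$-graph satisfying \eqref{main} has a perfect matching.
\end{thm}

Thus the exact threshold is valid as soon as a perfect matching has $C$ edges, however large the edges are. We use Theorem~\ref{old} only for $k$ below an absolute constant. The bound \eqref{main} is best possible, and the restriction on $n$ cannot be dropped.

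\begin{prop}\label{fail}
For all large $k$, some $k$-graph on $2k$ vertices satisfies \eqref{main} with $\ell=k-1$ and has no perfect matching.
\end{prop}

We do not determine the least admissible $C$. Daykin and H\"aggkvist~\cite{DH} proved that $\delta_1(H)\ge(1-1/k)\binom{n-1}{k-1}$ forces a perfect matching for every $n$ divisible by $k$. Theorem~\ref{mainthm} allows $1-1/k$ to be replaced by a constant.

\begin{cor}\label{cor}
There is an absolute constant $c<1$ such that, for all $k\ge 3$ and all $n$ divisible by $k$, every $n$-vertex $k$-graph with $\delta_1(H)\ge c\binom{n-1}{k-1}$ has a perfect matching. If $n\ge Ck$, one may take $c=1-1/\ee$.
\end{cor}

Proposition~\ref{fail} and Corollary~\ref{cor} are proved in the appendix.

As in~\cite{RRS,TZ1}, we separate extremal and non-extremal cases. We cut $V$ at random into blocks of size about $k/r$, where $r$ is a constant, and study the $r$-graph that $H$ induces on the blocks. Related random reductions appear in~\cite{FK,KO,Pik}. Four difficulties arise.
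\begin{itemize}
\item When $\ell<k/r$, some blocks may have low degree. Lemma~\ref{good} shows that they can all be avoided with probability large enough for concentration estimates to survive.
\item The reduction loses $O(1/r)$ in density. We therefore need stability for Feige's inequality uniformly in the number of variables (Lemma~\ref{stab}). For a fixed number of variables, see~\cite{CLZ,HLWY2}.
\item A parity obstruction on the blocks must be turned into one on the vertices. For this we use direct sum testing~\cite{DDGKS}.
\item When $n=O(k)$, only an exponentially small proportion of the $k$-sets avoid a given edge, so one cannot start by removing an arbitrary parity-breaking edge. We show that a random one works, by weighing extra edges against missing edges. This is in the spirit of the bootstrapping step of the junta method~\cite{KL}.
\end{itemize}

\section{Notation and preliminaries}
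\subsection{Definitions and notation}
We write $t:=n/k$ and $m:=k-\ell$. Unless stated otherwise, $o(1)$ tends to $0$ as $\min\{t,k\}\to\infty$, uniformly in $\ell$ and $H$, and constants in $O(\cdot)$ are absolute. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

For a function $f$ on $\binom Vk$ and $|S|\le k$, let $f(S)$ be the average of $f$ over the $k$-sets containing $S$. Let $f_Z$ be the restriction of $f$ to $\binom{V\setminus Z}{k}$. We identify a $k$-graph with its indicator function, so $H(S)$ is the normalized degree of $S$ and $H(\emptyset)$ is the density. A lower bound on $H(L)$ for all $\ell$-sets $L$ passes to smaller sets by averaging.

All $r$-partite $r$-graphs below have parts of equal size. A set is \emph{legal} if it has at most one vertex in each part, and a \emph{tuple} if it has exactly one. For such a hypergraph $G$ and a legal set $S$, let $G(S)$ be the proportion of tuples containing $S$ that are edges. Given a colouring $\chi:V(G)\to\F_2$, the \emph{type} of a tuple is its vector of colours, and the \emph{parity} $\chi(S)$ of a set is the sum of its colours.

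\begin{fact}\label{swap}
Let $Q,Q'$ be disjoint tuples of parity $c+1$. If their types differ, then $Q\cup Q'$ splits into two tuples of parity $c$. If their types agree, and $R$ is a tuple disjoint from both whose type differs from theirs in exactly three coordinates, then $Q\cup Q'\cup R$ splits into three tuples of parity $c$.
\end{fact}
\begin{proof}
In the first case exchange the vertices in a coordinate where the types differ. In the second, exchange one of the three coordinates between $R$ and $Q$, and another between $R$ and $Q'$.
\end{proof}

\subsection{Degrees in the extremal hypergraphs}
\begin{fact}\label{kraw}
Let $A$ be a subset of an $N$-set, let $x:=1-2|A|/N$, and let $a_j:=\E(-1)^{|S\cap A|}$ for a random $j$-subset $S$, where $j<N$.
\begin{enumerate}
\item[(a)] $|a_j|\le\theta^j$, where $\theta:=(|x|+\sqrt{j/N})N/(N-j)$.
\item[(b)] If $x>0$ and $4j\le x^3N$, then $x^2a_i\le a_{i+1}\le xa_i$ for $0\le i<j$.
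\end{enumerate}
\end{fact}
\begin{proof}
Multiplying $(-1)^{|S\cap A|}$ by $\sum_v(-1)^{|\{v\}\cap A|}=Nx$ gives the recurrence $(N-i)a_{i+1}=Nxa_i-ia_{i-1}$, with $a_0=1$ and $a_1=x$. Part (a) follows by induction on $i\le j$, since $j/\theta\le\sqrt{jN}$. For (b), the ratios $q_i:=a_{i+1}/a_i$ satisfy $q_i=x-i(1/q_{i-1}-x)/(N-i)$. If $x^2\le q_{i-1}\le x$, then $0\le1/q_{i-1}-x\le3(1-x)/x^2$, and so $x^2\le q_i\le x$.
\end{proof}

Take $|A|$ odd and within $1$ of $n/2$, and apply (a) in $V\setminus L$. For large $t$ this shows that $\delta_\ell(H)>\delta(n,k,\ell)$ implies
\begin{equation}\label{par}
H(L)>\tfrac12(1-\rho^m)\quad\text{for every $\ell$-set $L$, where }\rho:=2/\sqrt t.
\end{equation}
For the space barrier we have
\begin{equation}\label{sp}
\frac{\sigma(n,k,\ell)}{\binom{n-\ell}{m}}=1-\prod_{i=0}^{t-2}\Big(1-\frac m{n-\ell-i}\Big)=1-\ee^{-m/k}+o(1).
\end{equation}

\subsection{Random arrays}
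To form a \emph{random $(t,k,r)$-array}, order the vertices uniformly at random, cut the first $tk$ positions into $t$ \emph{rows} of length $k$, and cut every row in the same way into $r$ intervals of length $\lfloor k/r\rfloor$ or $\lceil k/r\rceil$. The resulting vertex sets are \emph{blocks}, and the $j$th blocks of the rows form the $j$th \emph{column}. The \emph{block hypergraph} of $H$ is the $r$-partite $r$-graph whose parts are the columns and whose edges are the tuples with union in $H$.

\begin{lemma}\label{conc}
Let $\pi$ be a uniformly random ordering of a finite set and let $I_1,I_2,\dots$ be disjoint sets of positions. Suppose $Z_i\in[0,1]$ depends only on $\pi|_{I_i}$. Let $Z$ be $\sum Z_i$, or any conditional expectation of this sum. Then $\E\ee^{\theta Z}\le\exp((\ee^{2\theta}-1)\E Z/2)$ for all real $\theta$. Hence, for $s\ge\E Z$ and $0<\beta\le1$,
\[
\Prob(|Z-\E Z|\ge\beta s)\le2\ee^{-\beta^2s/6},\qquad \Prob(Z\ge s)\le(\ee\,\E Z/s)^{s/2}.
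\]
\end{lemma}
\begin{proof}
We use the inequality $\E\prod g_i^{1/2}\le\prod(\E g_i)^{1/2}$ of~\cite{BCLM}, for positive functions $g_i$ of $\pi|_{I_i}$. To recall its proof, let each $g_i$ evolve under the continuous-time random transposition walk. It remains a function of $\pi|_{I_i}$ and tends to $\E g_i$. A transposition $\tau$ of positions affects at most two factors of $g:=\prod g_i^{1/2}$. So by the AM--GM inequality the derivative of $\E g$ is
\[
\sum_\tau\E\Big[g(\pi)\sum_i\tfrac12\Big(\frac{g_i(\pi\tau)}{g_i(\pi)}-1\Big)\Big]\ge\sum_\tau\E[g(\pi\tau)-g(\pi)]=0.
\]
Now take $g_i=\ee^{2\theta Z_i}\le1+(\ee^{2\theta}-1)Z_i$, and use Jensen's inequality for conditional expectations. The tail bounds are the usual Chernoff bounds for $Z/2$.
\end{proof}

We use this in two ways.
\begin{enumerate}
\item[(C1)] The average of a $[0,1]$-valued function over all tuples of an array is within $\beta$ of its mean, except with probability $2\ee^{-\beta^2t/6}$. Indeed, $t$ times this average is the expected sum over the rows, given the unordered columns. The same applies to a subarray after conditioning on blocks outside it. In particular, if $G$ is the block hypergraph and $S$ is legal, then $G(S)$ is concentrated around $H(\bigcup S)$.
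\item[(C2)] Let $f:\binom Vk\to[0,1]$, fix $S$, and let $Z\subseteq V\setminus S$ be a random set of a given size at most $|V|/2$. Then $|f_Z(S)-f(S)|<\beta$ except with probability $2\ee^{-\beta^2s/6}$, where $s:=\lfloor|V|/3k\rfloor$. Indeed, $sf_Z(S)$ is the expectation, given $Z$, of $\sum_{i\le s}f(S\cup T_i)$ for disjoint random $(k-|S|)$-sets $T_i$ outside $S\cup Z$.
\end{enumerate}

\subsection{Functions on $k$-sets}
In this subsection $|V|=N\ge2k$. We recall standard facts about the Johnson scheme (see e.g.~\cite{Fil}). Every real function $f$ on $\binom Vk$ has an orthogonal decomposition $f=\sum_{d=0}^kf^{(d)}$, with $f^{(0)}=f(\emptyset)$ and
\[
f^{(1)}(S)=\frac{N-1}{N-|S|}\sum_{v\in S}\big(f(v)-f(\emptyset)\big).
\]
For a random $j$-set $S$ the variables $f^{(d)}(S)$ are orthogonal, and
\begin{equation}\label{down}
\E f^{(d)}(S)^2\le(j/k)^d\,\E(f^{(d)})^2,\qquad\text{so}\quad\Var f(S)\le(j/k)\Var f.
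\end{equation}
The normalized eigenvalues of the Kneser graph have sign $(-1)^d$ and modulus at most $(k/(N-k))^d$. So for random disjoint $k$-sets $e,e'$,
\begin{equation}\label{kneser}
\E f(e)f(e')\le(\E f)^2+\Big(\frac k{N-k}\Big)^2\E f^2 .
\end{equation}
We also use Hoeffding's theorem~\cite{Hoe} that the mean of a convex function of a sample sum is no larger without replacement than with replacement.

\begin{lemma}\label{infl}
Let $f:\binom Vk\to[0,1]$, let $0<x,g\le1$, and let $S$ be a random set of size at most $xk$ (the size being fixed). With probability $1-O(x^{4/3}g^{-4})$, the value $f(S)$ is within $g$ of $f(\emptyset)$ or of $f(v)$ for some $v\in S$.
\end{lemma}
\begin{proof}
Put $a_v:=f(v)-f(\emptyset)$, so $\E_va_v=0$ and $\E_va_v^2\le1/k$. By \eqref{down}, and since $\frac{N-1}{N-|S|}\le1+x$, we have $f(S)=f(\emptyset)+\sum_{v\in S}a_v+R$ with $\E R^2=O(x^2)$. Call $v$ \emph{large} if $|a_v|>x^{1/6}$. The proportion of large vertices is at most $x^{-1/3}/k$, so $S$ contains two of them with probability at most $x^{4/3}$.

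Let $\Sigma$ be the sum of $a_v$ over the vertices of $S$ that are not large. Since $\E_va_v=0$, we have $|\E\Sigma|\le x^{5/6}$. By Hoeffding's theorem, $\E(\Sigma-\E\Sigma)^4\le4x^{4/3}+3x^2$. Now apply Markov's inequality to $R^2$ and $\Sigma^4$.
\end{proof}

The exponent $4/3$ exceeds $1$, and this drives the next two lemmas.

\begin{lemma}\label{good}
Let $1/t\ll1/r\ll\gamma$, $k\ge r$ and $N=tk$. Suppose $f:\binom Vk\to[0,1]$ satisfies $f(v)\ge\alpha$ for all $v$. With probability at least $\ee^{-\gamma t}$, every block $B$ of a random $(t,k,r)$-array satisfies $f(B)\ge\alpha-\gamma$.
\end{lemma}
\begin{proof}
First let $F\subseteq[t]^2$ have at most $t/10$ cells in each row and column. We claim that a random permutation avoids $F$ with probability at least $\ee^{-3|F|/t}$. Forbid the cells one at a time. A permutation that avoids the earlier cells and uses the next one can be changed, by at least $0.8t$ transpositions, into one that avoids all these cells. The new permutation determines the old one. So each cell costs a factor of at least $1-2/t$, which proves the claim.

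Now halve the $r$ intervals of a row repeatedly, as evenly as possible. Put $x_j:=2^{-j}/r$. At level $j$ there are $1/x_j$ columns, each consisting of $t$ sets of size $\lfloor kx_j\rfloor$ or $\lceil kx_j\rceil$. Stop at the first level $J$ with $kx_J\le1$ or $x_J\le t^{-10}$. A set $S$ is \emph{bad} for level $j$ if $f(S)<\alpha-x_j^{1/24}$. By Lemma~\ref{infl}, the expected number of bad sets at level $j$ is $O(tx_j^{1/6})$. Let $p_j$ be the probability that there are none. We show by downward induction that, for an absolute constant $K$,
\begin{equation}\label{pj}
p_j\ge\exp(-Ktx_j^{1/6}).
\end{equation}
The case $j=0$ is the lemma. If $kx_J\le1$, then $p_J=1$. Otherwise \eqref{pj} holds for $J$ by the first moment bound.

Let $j<J$. Each column at level $j$ splits into two columns $S_1,\dots,S_t$ and $S'_1,\dots,S'_t$. Associate with it the set $F$ of pairs $(i,i')$ such that $S_i\cup S'_{i'}$ is bad for level $j$. Condition on one set at level $j+1$ that is not bad. By \eqref{down} for its link and Chebyshev's inequality, a random completion is bad with probability $O(x_j^{11/12})\le1/20$. Let $\mathcal E$ be the event that no set at level $j+1$ is bad and that every $F$ has at most $t/10$ cells in each row and column. There are $O(t^{11})$ sets at level $j+1$, so (C1) gives
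\[
\Prob(\mathcal E)\ge p_{j+1}-\ee^{-t/3000}\ge p_{j+1}\exp(-tx_j^{1/6}).
\]
Here we used $p_{j+1}\ge\ee^{-t/6000}$, which follows from \eqref{pj} as $r$ is large.

Let $Y:=\sum|F|/t$, summed over the columns at level $j$. This is a conditional expectation of the number of bad sets at level $j$, so $\E\ee^{30Y}\le\exp(O(tx_j^{1/6}))$ by Lemma~\ref{conc}. Permuting each column $S'_1,\dots,S'_t$ independently at random preserves the distribution of the array. Hence the claim and H\"older's inequality give
\[
p_j\ge\E[1_{\mathcal E}\ee^{-3Y}]\ge\Prob(\mathcal E)^{1.1}(\E\ee^{30Y})^{-0.1}\ge\exp\big(-(1.1\cdot2^{-1/6}K+O(1))tx_j^{1/6}\big).
\]
As $1.1\cdot2^{-1/6}<1$, this proves \eqref{pj} when $K$ is large.
\end{proof}

In the next lemma a union bound over the vertices is not available, since $k$ may be arbitrarily large compared with $t$.

\begin{lemma}\label{del}
There is an absolute $c>0$ such that the following holds when $t:=N/k$ is large. Suppose $f:\binom Vk\to[0,1]$ satisfies $f(v)\ge0.99$ for all $v$, and let $Z$ be a random set of a given size at most $N/2$. With probability at least $1-\ee^{-ct}$, we have $f_Z(v)\ge0.9$ for all $v\notin Z$.
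\end{lemma}
\begin{proof}
By (C2) there is an absolute $c'>0$ such that, with $x:=\ee^{-c't}$, we have $\Prob(f_Z(S)<f(S)-0.01)\le x^2$ for each $S$, given that $Z$ avoids $S$. If $xk<1$, then $N<t/x$ and a union bound suffices.

Otherwise cut $V\setminus Z$ at random into at most $t/x$ parts of prescribed sizes between $xk$ and $4xk$. By Lemma~\ref{infl}, the probability that some part $S$ has $f_Z(S)<0.97$ is $O(tx^{1/3})$. But if $f_Z(v)<0.9$ for some $v$, then by Markov's inequality the part containing $v$ has $f_Z(S)<0.97$ with probability at least $0.07$, given $Z$. The lemma follows.
\end{proof}

\subsection{Further tools}
The first is a refinement of Feige's inequality due to Han and Nie~\cite{HN}, building on Ling~\cite{Ling}. We have simplified their bound by Bernoulli's inequality, as in~\cite{MS}.

\begin{thm}[\cite{HN}]\label{feige}
Let $S$ be a finite sum of independent random variables, each with mean $0$ and bounded below by $-1$. Let $d\ge1$ and $g:=-\E[S\mid S<d]$. Then $\Prob(S<d)\ge(1-1/(d+g))^g\ge1/\ee$.
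\end{thm}

\begin{thm}[Kahn~\cite{Kahn}]\label{kahn}
Let $\zeta\ll\gamma,1/r$. If an $r$-graph has a fractional matching of weight $w$ in which the edges through any two vertices have total weight at most $\zeta$, then it has a matching of size at least $(1-\gamma)w$.
\end{thm}

\begin{thm}[David, Dinur, Goldenberg, Kindler and Shinkar~\cite{DDGKS}]\label{dst}
Let $k$ be even, let $k$ and $|V|/k$ be large, and let $\phi:\binom Vk\to\F_2$. Suppose $\phi(P\cup Q)+\phi(Q\cup R)+\phi(R\cup P)=0$ with probability $1-\zeta$, for random disjoint $(k/2)$-sets $P,Q,R$. Then there is $A\subseteq V$ such that $\phi(e)\equiv|e\cap A|$ for all but an $O(\zeta)$ proportion of the $k$-sets $e$.
\end{thm}

The last tool is a weak form of the main theorem of~\cite{HLWY2}. It also follows from Lemmas~\ref{cover}(a) and~\ref{absorb}(a) below.

\begin{lemma}\label{partite}
Let $r\ge3$ and $1/t\ll1/r$. An $r$-partite $r$-graph $G$ with parts of size $t$ and $G(v)\ge2/3$ for all $v$ has a perfect matching.
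\end{lemma}

\section{Proof of Theorem~\ref{mainthm}}
In the following three statements, $H$ is a $k$-graph on $n=tk$ vertices. A vertex $v$ is \emph{$\eta$-strong} if $H(v)\ge1-\eta$.

\begin{thm}\label{nonext}
Let $1/t,1/k\ll\eta\ll1$ and $1\le\ell<k$. If $H$ satisfies \eqref{main} and has no perfect matching, then either
\begin{enumerate}
\item[(i)] at least $(1-\eta)t$ vertices are $\eta$-strong, or
\item[(ii)] $\ell\ge0.3k$, and $H\setminus P$ has density at most $t^{-10}$ for some $P\in\Hext(n,k)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{space}
Let $1/t,1/k\ll\eta\ll1$ and $1\le\ell\le k/2$. If $\delta_\ell(H)>\sigma(n,k,\ell)$ and at least $(1-\eta)t$ vertices are $\eta$-strong, then $H$ has a perfect matching.
\end{thm}

\begin{thm}\label{parity}
Let $1/t,1/k\ll1$ and $0.3k\le\ell<k$. If $\delta_\ell(H)>\delta(n,k,\ell)$ and $H\setminus P$ has density at most $t^{-10}$ for some $P\in\Hext(n,k)$, then $H$ has a perfect matching.
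\end{thm}

None of these assumes any relation between $t$ and $k$. Put $\ell^*:=\min\{\ell,\lfloor k/2\rfloor\}$. Since $1-\ee^{-1/2}<1/2$, it follows from \eqref{par} and \eqref{sp} that, for large $t$ and $k$, condition \eqref{main} implies
\begin{equation}\label{star}
\delta_{\ell^*}(H)>\sigma(n,k,\ell^*).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Fix a small $\eta$, and choose $C_0$ so that the three theorems and \eqref{star} apply whenever $t,k\ge C_0$. For such $t$ and $k$, a counterexample would satisfy (i) or (ii). The former is excluded by Theorem~\ref{space} with $\ell^*$ in place of $\ell$, and the latter by Theorem~\ref{parity}. For $k<C_0$ we apply Theorem~\ref{old}. So we may take $C$ to be the maximum of $C_0$ and the numbers $n_0(k)$ with $3\le k<C_0$.
\end{proof}

\section{The extremal cases}
\subsection{Proof of Theorem~\ref{space}}
Choose $\beta$ with $\eta\ll\beta\ll1$.

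\smallskip\noindent\textbf{Step 1: extra edges outweigh missing edges.}
Let $A$ be any set of $t-s$ vertices, where $1\le s\le t/3$, and let $U:=V\setminus A$ and $w:=H_A$. For $T\in\binom U{k-1}$, let $M(T)$ be the proportion of $a\in A$ with $T\cup\{a\}\notin H$. Fix an $\ell$-set $L\subseteq U$, and let $q_i$ be the probability that a random $m$-subset of $V\setminus L$ has exactly $i$ vertices in $A$. By \eqref{sp},
\[
1-q_0(1-m/n)^{s-1}<H(L)\le1-q_0+q_0w(L)-q_1M(L).
\]
Now $m/n\ge1/(2t)$ and $q_1/q_0\ge|A|m/n\ge1/3$. Rearranging and averaging over $L$ gives
\begin{equation}\label{trade}
3w(S)>M(S)+(s-1)/t\qquad\text{for all $S\subseteq U$ with $|S|\le1$.}
\end{equation}

\smallskip\noindent\textbf{Step 2: choosing $A$.}
Let $s_0:=\lceil\sqrt\eta\,t\rceil$, let $A_0$ consist of $t-s_0$ vertices that are $\eta$-strong, and define $U_0,w_0,M_0$ from $A_0$ as in Step~1. A random $k$-set containing $a\in A_0$ avoids the rest of $A_0$ with probability at least $1/3$. So the link of $a$ has density at least $1-3\eta$ in $U_0$, and $M_0(\emptyset)\le3\eta$. Put
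\[
X:=\{v\in U_0:M_0(v)>1/200\},\qquad Y:=\{v\in U_0:w_0(v)\ge\beta\}.
\]
By \eqref{down} we have $|X|=O(\eta t)\le s_0$, and by \eqref{trade} we have $X\subseteq Y$. Choose $X\subseteq Y'\subseteq Y$ with $|Y'|=\min\{|Y|,s_0\}$. From now on $A:=A_0\cup Y'$ and $s:=t-|A|\ge0$, and $U,w,M$ refer to this $A$. Let $\mu:=w(\emptyset)$.

Deleting $Y'$ changes each of the averages above by $O(\sqrt\eta)$. Therefore, within $U$:
\begin{itemize}
\item the link of each $a\in A_0$ has density at least $0.99$, and that of each $y\in Y'$ has density at least $\beta/2$;
\item the restriction $f$ of $1-M_0$ to $\binom U{k-1}$ satisfies $f(v)\ge0.99$ for all $v$;
\item if $s\ge1$, then $Y'=Y$, so $w(v)\le2\beta$ for all $v$; also $3\mu>M(\emptyset)+(s-1)/t$ by \eqref{trade}.
\end{itemize}

\smallskip\noindent\textbf{Step 3: the case $s\ge1$ and $\mu\le t^{-2}$.}
Here $s=1$ and $\mu>0$. Partition $U$ at random into a $k$-set $e$ and $(k-1)$-sets $T_a$, one for each $a\in A$. Extend $M$ to $k$-sets by averaging over their $(k-1)$-subsets, and apply \eqref{kneser} to $w+M$, whose mean is at most $4\mu$. This gives
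\[
\sum_{a\in A}\Prob(e\in H,\ T_a\cup\{a\}\notin H)=O(t\mu^2+\mu/t)<\mu=\Prob(e\in H).
\]
So some outcome is a perfect matching. From now on we assume that $s=0$ or $\mu>t^{-2}$.

\smallskip\noindent\textbf{Step 4: finding $s$ edges in $U$.}
Let $t':=\lfloor t/3\rfloor$ and $r:=100$. Take a random $(t',k,r)$-array in $U$, with block hypergraph $G$, and $t'$ further random $(k-1)$-subsets of $U$, all disjoint. We call the latter \emph{spare sets}. We claim that the matching number $\nu$ of $G$ is at least $s$ with probability at least $t^{-2}$.

We may assume $s\ge1$. Let $W_1:=\E(w^{(1)})^2\le\mu\le2\beta$. The linear function $w^{(1)}$ has coefficients of modulus at most $3\beta$, so Hoeffding's theorem gives $\E(w^{(1)})^4\le18\beta^2W_1+12W_1^2\le30\beta W_1$. By H\"older's inequality, $W_1=\E ww^{(1)}\le\mu^{3/4}(30\beta W_1)^{1/4}$. Thus $W_1\le(30\beta)^{1/3}\mu$.

Let $d(B)$ be the number of edges of $G$ containing the block $B$. Two random tuples through $B$ share another block with probability at most $r/t'$. Applying \eqref{kneser} to the link of $B$, and then \eqref{down}, we get
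\[
\frac{\E d(B)^2}{t'^{\,2r-2}}\le\E w(B)^2+o(\mu)\le\mu^2+\frac{2W_1}r+\frac{4\mu}{r^2}+o(\mu)\le\frac{5\mu}{r^2}.
\]
Tur\'an's theorem for the line graph of $G$ gives $|E(G)|^2\le\nu\sum_Bd(B)^2$. As $\E|E(G)|=\mu t'^{\,r}$, the Cauchy--Schwarz inequality yields $\E\nu\ge r\mu t'/5\ge4\mu t$. Since $s-1<3\mu t$ and $\nu\le t$, we obtain $\Prob(\nu\ge s)\ge\mu>t^{-2}$, as claimed.

\smallskip\noindent\textbf{Step 5: covering $Y'$.}
By Lemma~\ref{conc}, with probability $1-o(t^{-2})$ every $y\in Y'$ forms an edge with at least $\beta t'/4\ge s_0$ spare sets.

Consider the sets $Z$ consisting of $s$ blocks from each column and $|Y'|$ spare sets. There are at most $\binom t{s_0}^{101}$ of them, and each is a uniformly random subset of $U$ of its size. By Lemma~\ref{del} and (C2), each $Z$ has the following property, except with probability $\ee^{-ct}$ for an absolute $c>0$:
\begin{equation}\label{left}
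\text{$f_Z(v)\ge0.9$ for all $v\in U\setminus Z$, and each $a\in A_0$ has link density at least $0.9$ in $U\setminus Z$.}
\end{equation}
As $\eta$ is small, a union bound applies. Together with Step~4, this gives a matching of $s+|Y'|=s_0$ edges of $H$ whose vertex set is $Y'\cup Z$, where $Z$ satisfies \eqref{left}.

\smallskip\noindent\textbf{Step 6: completing the matching.}
Let $t_0:=|A_0|$, so that $|U\setminus Z|=t_0(k-1)$. Apply Lemma~\ref{good} to $f_Z$ with $\gamma=10^{-4}$ and a suitable absolute constant $r'$. With probability at least $\ee^{-\gamma t_0}$, all blocks of a random $(t_0,k-1,r')$-array on $U\setminus Z$ have $f_Z(B)\ge0.89$. Add $A_0$ as a further part, and form the $(r'+1)$-partite hypergraph of tuples whose union lies in $H$. By (C1), all its vertex degrees are within $0.1$ of their conditional means, except with probability $O(t_0)\ee^{-t_0/600}<\ee^{-\gamma t_0}$. So in some outcome they are all at least $2/3$, and Lemma~\ref{partite} completes the perfect matching. \qed

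\subsection{Proof of Theorem~\ref{parity}}
Write $P=P(A,c)$. Replacing $(A,c)$ by $(V\setminus A,c+k)$ if necessary, assume $1\le|A|\le n/2$. Let $W:=H\setminus P$, $M:=P\setminus H$ and $\mu:=W(\emptyset)$. Since $\delta_\ell(H)>\delta_\ell(P)$, we have $0<\mu\le t^{-10}$. Put $\eps:=10^{-6}$. Call a $k$-set $e$ \emph{fair} if $|\E(-1)^{|B\cap A|}|\le2\eps$ for a random subset $B$ of $V\setminus e$ of size $\lfloor k/4\rfloor$, and also for one of size $\lceil k/4\rceil$.

\smallskip\noindent\textbf{Step 1: bounding the missing edges.}
We claim that all but an $o(\mu)$ proportion of the $k$-sets are fair, and that there is a family $\mathcal L$ of $\ell$-sets with
\begin{equation}\label{trunc}
\E_L[M(L)1_{L\in\mathcal L}]\le17\mu\qquad\text{and}\qquad M(L)\le2(2\eps)^m\ \text{ for }L\notin\mathcal L.
\end{equation}
Define $x$ and $a_j$ as in Fact~\ref{kraw} for $A\subseteq V$. Let $a(L)$ be the mean of $(-1)^{|T\cap A|}$ over $m$-sets $T\subseteq V\setminus L$. Then $P(L)=\frac12(1+(-1)^{c+|L\cap A|}a(L))$, so \eqref{par} gives
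\begin{equation}\label{ML}
M(L)=W(L)+P(L)-H(L)\le W(L)+\tfrac12(|a(L)|+\rho^m).
\end{equation}
Deleting at most $k$ vertices changes $x$ by $O(1/t)$.

Suppose first that $x\le\eps$. By Fact~\ref{kraw}(a), every $k$-set is fair and $|a(L)|\le(2\eps)^m$. Let $\mathcal L:=\{L:M(L)>2(2\eps)^m\}$. On $\mathcal L$ we have $M(L)\le2W(L)$ by \eqref{ML}, and \eqref{trunc} follows.

Now suppose that $x>\eps$. By Fact~\ref{kraw}(b), $a(L)\ge(\eps/2)^{2m}\ge2\rho^m$. So whenever $c+|L\cap A|$ is odd, $W(L)\ge H(L)-P(L)\ge a(L)/4$. Since $\E a(L)=a_m$ and $\E(-1)^{|L\cap A|}a(L)=a_k$, it follows that
\[
\mu\ge(a_m-a_k)/8\ge a_m(1-x^\ell)/8.
\]
As $x\le1-2/n$, we have $1-x^\ell\ge1/(2t)$. Hence $x^{2k}\le x^{2m}\le a_m\le16t\mu=o(1)$. This gives $x^\ell=o(1)$, and so in fact $\mu\ge a_m/16$. By \eqref{ML}, $M(\emptyset)\le\mu+a_m\le17\mu$. Thus \eqref{trunc} holds with $\mathcal L=\binom V\ell$.

It remains to check fairness in this case. We have $16\mu\ge x^{2m}\ge\exp(-4|A|/(\eps t))$, and in particular $|A|/t\to\infty$. A random $k$-set $e$ contains at least half of $A$ with probability at most $2^{|A|}t^{-|A|/2}=o(\mu)$. For any other $e$, Fact~\ref{kraw}(b) in $V\setminus e$ bounds the relevant means by $(1-|A|/n)^{\lfloor k/4\rfloor}=o(1)$. This proves the claim.

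\smallskip\noindent\textbf{Step 2: a random parity-breaking edge.}
Take a random $(t,k,4)$-array. Let $e$ be the union of its first row, and let $G$ be the block hypergraph on the other $t-1$ rows. Colour each block by $\chi(B):=|B\cap A|\bmod 2$. The non-edges of $G$ of parity $c$ are exactly the tuples with union in $M$.

Every block has at most $\ell$ vertices. For a tuple $\tau$ with union $f$ and a block $B\in\tau$, put
\[
\psi(B,\tau):=M(f)\,\Prob(L\in\mathcal L),
\]
where $L$ is a random $\ell$-set with $B\subseteq L\subseteq f$. Let $\psi(B)$ be the mean of $\psi(B,\tau)$ given only $B$. Then $\E\psi(B)\le17\mu$. Call $B$ \emph{poor} if $\psi(B)>\eps$. We make three observations.

First, let $g(f)$ be the probability that a random splitting of the $k$-set $f$ into four blocks has a poor block. Then $\E g=O(\mu)$. By \eqref{kneser} applied to $W+g$, the probability that $e\in W$ and $G$ has a poor block is $O(t\mu^2+\mu/t)=o(\mu)$.

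Second, condition on a block $B$ of $G$ that is not poor. By the last bound in Lemma~\ref{conc}, the average of $\psi(B,\tau)$ over the tuples of $G$ through $B$ exceeds $6\eps$ with probability at most
\[
\big(\ee\,\psi(B)/6\eps\big)^{3\eps(t-1)}\le2^{-\eps t}\psi(B)/\eps.
\]
Summing over the blocks, this happens for some block that is not poor with probability $o(\mu)$.

Third, condition on any fair $e$. For $L\subseteq V\setminus e$, a random $k$-set containing $L$ avoids $e$ with probability at least $2^{-m}$, so $M_e(L)\le2^mM(L)$. Given also $B$, the mean of $M(f)-\psi(B,\tau)$ is an average of values $M_e(L)1_{L\notin\mathcal L}$. By \eqref{trunc} it is at most $2(4\eps)^m\le8\eps$. So by (C1), with conditional probability $1-o(1)$, the average of this difference through each block is at most $9\eps$, and each column of $G$ has $(\frac12\pm2\eps)(t-1)$ blocks of each colour.

Now $e$ is fair and lies in $W$ with probability $(1-o(1))\mu$. Hence there is an outcome in which $e\in W$, the colours are balanced as above, and every block lies in at most $15\eps(t-1)^3$ non-edges of parity $c$.

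\smallskip\noindent\textbf{Step 3: completing the matching.}
Since $|A|\equiv tc+1$ and $|e\cap A|\equiv c+1$, we have $\chi(V(G))=(t-1)c$. Form $\lfloor(\frac12-2\eps)(t-1)/4\rfloor$ disjoint tuples of each of the eight types of parity $c$. Split the remaining blocks into at most $4\eps t+8$ tuples. An even number of these have parity $c+1$, and we repair them in pairs by Fact~\ref{swap}.

This partitions $V(G)$ into tuples of parity $c$, with at least $t/16$ of each type. The tuples of one type span a $4$-partite subgraph of $G$ with all vertex degrees at least $1-15\cdot16^3\eps>2/3$. Lemma~\ref{partite} gives a perfect matching in each of the eight subgraphs. Together with $e$ these yield a perfect matching of $H$. \qed

\section{The non-extremal case}
\subsection{Stability for Feige's inequality}
In the next lemma, $\eps$ does not depend on the number of variables. The proof is a variational form of the method of lowering one variable at a time used in~\cite{HN,Ling,MS}.

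\begin{lemma}\label{stab}
Let $\eps\ll\eta\ll1$. Let $Y_1,\dots,Y_s$ be independent and finitely supported, with $\E Y_i=0$ and $Y_i\ge-1$. If $\Prob(\sum Y_i<1)\le1/\ee+\eps$, then there is $b\ge1/\eta$ such that
\[
\sum_i\Prob(Y_i>b)\le1+\eta\qquad\text{and}\qquad\Prob\Big(\max_iY_i\le b,\ \sum_iY_i\ge-b\Big)\le\eta.
\]
\end{lemma}
\begin{proof}
Here $o(1)$ refers to $\eps\to0$, uniformly in the variables.

\emph{Two-point variables.} Suppose first that $Y_i=a_i(\xi_i-p_i)$, where $\xi_i$ is Bernoulli with mean $p_i\in(0,1)$ and $0<a_ip_i\le1$. Put $\varphi:=\sum a_i(p_i-\xi_i)$ and $\mathcal E:=\{\varphi>-1\}$. Keeping these definitions, we lower the mean of each $\xi_i$ to some $q_i\in[0,p_i]$, and set
\[
F:=\Prob_q(\mathcal E),\qquad d:=\E_q\varphi\ge0,\qquad y:=\E_q[\varphi\mid\mathcal E],\qquad z:=d/y.
\]
These are continuous in $q$. Indeed $F\ge1/\ee$, and $yF\ge d+1-F>0$ because $F<1$ at $q=p$ and $d>0$ elsewhere. In particular $0\le z\le1$. Theorem~\ref{feige}, applied to $d-\varphi$ with threshold $1+d$, gives
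\begin{equation}\label{HNb}
\log F\ge-(1-z)\,y\log(1+1/y)\ge z-1.
\end{equation}
Let $\theta:=\sqrt\eps$, and fix $q$ minimizing $\Phi:=(1+\theta)\log F-z$. Comparing with $q=p$ gives $\theta\log F-1\le\Phi\le(1+\theta)(3\eps-1)$, so $\log F\le6\theta-1$. By \eqref{HNb},
\[
F=1/\ee+o(1),\qquad z=o(1),\qquad y\to\infty.
\]

Call $i$ \emph{active} if $q_i>0$. Decrease an active $q_i$ at rate $1/a_i$. Then $d$ has derivative $1$; let $c_i$ and $h_i$ be the derivatives of $F$ and $yF$. If $\varphi_i$ denotes $\varphi$ with $\xi_i$ set to $0$, then
\[
a_ic_i=\Prob(-1<\varphi_i\le a_i-1)\le\Prob(\varphi_i>-1)=F+q_ia_ic_i\le F+c_i.
\]
Since $yF=\E(\varphi+1)_+-F$, we also have $h_i\le\Prob(\varphi_i>-1)-c_i\le F$. By minimality, the derivative of $\Phi$ satisfies $(1+\theta-z)c_i/F-1/y+zh_i/(yF)\ge0$. Altogether,
\begin{equation}\label{ci}
c_i\ge(1-o(1))F/y,\qquad(a_i-1)c_i\le F,\qquad h_i\le F\le(1+o(1))yc_i.
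\end{equation}
In particular $a_i\le(1+o(1))y$. With $v_i:=q_i(1-q_i)a_i^2$, independence gives
\begin{align*}
\sum v_ic_i&=\Cov(\varphi,1_{\mathcal E})=F(y-d),\\
\sum v_ih_i&=\Cov(\varphi,\varphi1_{\mathcal E})=F\big(\Var(\varphi\mid\mathcal E)+y^2-dy\big).
\end{align*}
By \eqref{ci}, $\Var(\varphi\mid\mathcal E)=o(y^2)$. So, given $\mathcal E$, we have $\varphi=(1+o(1))y$ with probability $1-o(1)$.

Suppose $i$ is active and $a_i\ge\beta y$ for a fixed $\beta>0$. Then $q_i=o(1)$, and
\[
\Prob(-1<\varphi\le a_i)\ge(1-q_i)a_ic_i\ge(1-o(1))\beta F.
\]
This forces $a_i\ge(1-o(1))y$. Hence each active $i$ is either \emph{small}, with $a_i=o(y)$, or \emph{large}, with $a_i=(1+o(1))y$.

The small terms of $\varphi$ have total variance $o(y^2)$. Otherwise the Berry--Esseen theorem would show that $\varphi$ lies in any given interval of length $o(y)$ with probability $o(1)$, contradicting its concentration on $\mathcal E$. By the Cauchy--Schwarz inequality, the small indices therefore contribute $o(y)$ to $\sum v_ic_i=\Cov(\varphi,1_{\mathcal E})$. By \eqref{ci}, a large index contributes $(1+o(1))q_iyF$. Thus $\sum_{i\text{ large}}q_i=1+o(1)$.

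Put $b:=y/2$ and return to the original variables. We have
\[
\sum_i\Prob(Y_i>b)\le\sum_{a_i>b}p_i\le\sum_{i\text{ large}}q_i+d/b=1+o(1).
\]
Couple each original $\xi_i$ with a variable $\xi_i'\le\xi_i$ of mean $q_i$. The nonnegative sum $\sum a_i(\xi_i-\xi_i')$ has mean $d=o(y)$. So with probability $1-o(1)$,
\[
\sum_iY_i=\sum_{i\text{ large}}a_i(\xi'_i-q_i)+o(y).
\]
If $\max Y_i\le b$, then $\xi'_i=0$ for every large $i$, and the right side is $-(1+o(1))y<-b$. This proves the lemma for two-point variables, with $\eta=o(1)$.

\emph{General variables.} The law of $Y_i$ is a finite mixture of mean-zero laws on at most two points of its support. Let $\omega=(\omega_i)$ record independent choices of these components. By Theorem~\ref{feige} we always have $\Prob(\sum Y_i<1\mid\omega)\ge1/\ee$. So with probability at least $1-\sqrt\eps$ it is at most $1/\ee+\sqrt\eps$, and the first part supplies a number $b(\omega)\to\infty$.

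Let $b$ be least such that $b(\omega)$ is defined and at most $b$ with probability at least $\eta/2$. When $b(\omega)\ge b$, the event $\{\max Y_i\le b,\ \sum Y_i\ge-b\}$ has conditional probability $o(1)$. This gives the second inequality. For the first, $Z:=\sum\Prob(Y_i>b\mid\omega_i)$ is a sum of independent terms in $[0,1/b]$, so $\Var Z\le\E Z/b$. Since $Z\le1+o(1)$ with probability at least $\eta/2$, Chebyshev's inequality gives $\E Z\le1+\eta$.
\end{proof}

\subsection{Almost perfect matchings}
The passage from fractional covers to sums of independent variables is due to Alon et al.~\cite{AFH}; see also~\cite{FJ,HLWY2}.

\begin{lemma}\label{cover}
Let $r\ge3$ and $1/t\ll\gamma,1/r$. Let $G$ be an $r$-partite $r$-graph with parts $V_1,\dots,V_r$ of size $t$ and with no matching of size at least $(1-4\gamma)t$.
\begin{enumerate}
\item[(a)] Some vertex has $G(v)<0.64$.
\item[(b)] Suppose also that $1/r\ll\eps\ll\eta\ll1$ and $1\le j\le r/2$. Put $\lambda:=1-j/r$. If $G(S)\ge1-\ee^{-\lambda}-\eps$ for all legal $j$-sets $S$, then at least $(1-\eta)t$ vertices have $G(v)\ge1-\eta$.
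\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{kahn}, a fractional matching with all edge weights at most $t^{3/2-r}$ has weight at most $(1-3\gamma)t$. By duality there are vertex weights $y\ge0$ with
\[
y(V(G))+t^{3/2-r}\sum_{e\in G}(1-y(e))_+\le(1-3\gamma)t.
\]
After dividing $y$ by $1-\gamma$, the total weight is at most $(1-2\gamma)t$, and all but $o(t^r)$ edges have weight at least $1$. Let $u_i$ be the $\lceil\gamma t\rceil$th smallest weight in $V_i$. Then $u:=\sum u_i<1$. Replace $y$ on $V_i$ by $(y-u_i)_+/(1-u)$. Now the total weight is at most $t$, each part has at least $\gamma t$ vertices of weight zero, and still all but $o(t^r)$ edges have weight at least $1$.

Let $X_1,\dots,X_r$ be the weights of the vertices of a random tuple, and put $\mu_i:=\E X_i$. Then $\sum\mu_i\le1$. We may assume that $\mu_r$ is the largest mean, and it is positive as $G$ is dense. Put $Y_i:=(X_i-\mu_i)/\mu_r\ge-1$ for $i<r$.

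Suppose that $G(S)\ge d$ for all legal $j$-sets $S$. For $I\subseteq[r-1]$ of size $r-j$, choose $S$ at random among the vertices of weight zero in the parts outside $I$. This shows that $\Prob(\sum_{i\in I}X_i<1)\le1-d+o(1)$. Finner's inequality~\cite{Fin} states that $\Prob(\bigcap\mathcal E_I)\le\prod\Prob(\mathcal E_I)^{1/D}$ if each of the independent variables is involved in at most $D$ of the events $\mathcal E_I$. Hence
\[
\Prob\Big(\sum_{i<r}Y_i<1\Big)\le\Prob\Big(\sum_{i<r}X_i<1\Big)\le(1-d+o(1))^{(r-1)/(r-j)}.
\]
For $j=1$ and $d=0.64$ this contradicts Theorem~\ref{feige}, which proves (a).

In (b) the right side is at most $1/\ee+O(\eps)$. Choose $\eps\ll\eta'\ll\eta$, and let $b$ be given by Lemma~\ref{stab} with $\eta'$. Call a vertex of $V_i$, $i<r$, \emph{heavy} if it gives $Y_i>b$. Let $h_i$ be the proportion of heavy vertices in $V_i$, with $h_r=0$. Then $h_i\le\eta'$ and $h:=\sum h_i\le1+\eta'$. If $\sum Y_i<-b$ and $X_r\le b\mu_r$, then $\sum X_i<1$. So the probability that a random tuple is an edge with no heavy vertex is at most $3\eta'$.

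For $I\subseteq[r]$ of size $\lambda r$, let $b_I$ be the probability that the tuple is a non-edge, has a heavy vertex, and has no heavy vertex outside $I$. Condition on there being no heavy vertex outside $I$, an event of probability at least $1/3$. The degree condition gives
\[
\ee^{-\lambda}+\eps\ge\prod_{i\in I}(1-h_i)-9\eta'+b_I.
\]
By convexity, the average of the product over $I$ is at least $\exp(-(1+2\eta')\lambda h)$. Therefore $h\ge1-O(\eta')$ and $\E_Ib_I=O(\eta')$.

Let $J$ be the number of heavy vertices in the tuple, so $\E J^2\le3$, and let $K:=\lceil\eta^{-3}\rceil$. A given set of at most $K$ indices lies in a random $I$ with probability at least $3^{-K}$. Consequently
\[
\frac1t\sum_{v\text{ heavy}}(1-G(v))=\E[J1_{\text{non-edge}}]\le K3^KO(\eta')+3/K\le4\eta^3.
\]
So all but $4\eta^2t$ of the $ht$ heavy vertices have $G(v)\ge1-\eta$.
\end{proof}

\subsection{Absorption}
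A \emph{parity obstruction} in an $r$-partite $r$-graph $G$ with parts of size $t$ is a pair $(\chi,c)$ such that every edge has parity $c$ and $\chi(V(G))\ne tc$. The next proof uses the absorbing method~\cite{RRS}, in the reachability and lattice form of~\cite{Han,LM}.

\begin{lemma}\label{absorb}
Let $r\ge3$ and $1/t\ll\gamma\ll\eps\ll\xi,1/r$. Let $G$ be an $r$-partite $r$-graph with parts $V_1,\dots,V_r$ of size $t$. Suppose that every induced subgraph with equal parts of size at least $(1-\xi)t$ has a matching missing at most $4\gamma t$ vertices of each part.
\begin{enumerate}
\item[(a)] If $G(v)\ge1/2+\eps$ for all $v$, then $G$ has a perfect matching.
\item[(b)] If $G(S)\ge1/2-\eps$ for all legal pairs $S$, then $G$ has a perfect matching or a parity obstruction.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\eps\ll\beta\ll\xi,1/r$. Let $N(v)$ be the link of $v$. We measure subsets of links by their density in the product of the other parts. Two vertices of one part are \emph{near} if their links share measure at least $\eps$.

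\emph{The colouring.} Call $V_i$ \emph{split} if some $u_i\in V_i$ fails to be near more than $t/3$ vertices, and let $C_i^1$ be the set of those vertices. In case (a) no part is split. In a split part, $N(u_i)$ has measure at most $1/2+2\eps$, and the links of vertices in $C_i^1$ are within $4\eps$ of its complement. Let $C_i^0$ be the set of $v\in V_i$ for which $N(v)\setminus N(u_i)$ has measure less than $5\eps$. Their links are within $13\eps$ of $N(u_i)$, so they are pairwise near. Every vertex of $V_i\setminus C_i^0$ is near all of $C_i^1$.

If $|C_i^0|<\beta t$, call the vertices of $C_i^0$ \emph{exceptional}. Let $I$ be the set of $i$ such that $V_i$ is split and $|C_i^0|\ge\beta t$. Put $\chi=1$ on $V_i\setminus C_i^0$ for $i\in I$, and $\chi=0$ on all other non-exceptional vertices. Any two non-exceptional vertices with the same part and colour are both near at least $\beta t$ common vertices. Tuples of non-exceptional vertices have types in $\F_2^I$.

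We next specify \emph{admissible} types, each having at least $\beta^rt^r/3$ edges on non-exceptional vertices. If $|I|\le2$, the degree condition allows us to declare every type admissible. Suppose $|I|\ge3$. For $\tau\in\F_2^I$, let $d_\tau$ be the density of $G$ on the product of the sets $C_i^{\tau_i}$ for $i\in I$ and the non-exceptional vertices of the other parts. If $\tau$ and $\tau'$ differ in one coordinate, then $|d_\tau+d_{\tau'}-1|\le17\eps\beta^{1-r}$. So there is $c\in\F_2$ such that $d_\tau\ge1/3$ for all $\tau$ of parity $c$, and we declare these types admissible. In this case we also colour each exceptional vertex $v$, so that at least half of the edges in which $v$ is the only exceptional vertex have parity $c$.

\emph{Absorbers.} Let $Q=(q_i)$ be a non-exceptional tuple of admissible type. Choose a non-exceptional edge $(f_i)$ of the same type. For each $i$, choose $z_i$ near both $q_i$ and $f_i$, and then $T_i\in N(q_i)\cap N(z_i)$ and $T_i'\in N(z_i)\cap N(f_i)$, with all vertices distinct. The chosen vertices are covered by the edges $z_iT_i$ and $f_iT_i'$. Together with $Q$, they are covered by the edges $q_iT_i$, $z_iT_i'$ and $(f_i)$. We call the chosen sequence an \emph{absorber} for $Q$. There are at least $\alpha t^{2r^2}$ of them, where $\alpha=\alpha(\eps,\beta,r)>0$.

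Select each of the $t^{2r^2}$ sequences of this shape independently with probability $\alpha't^{1-2r^2}$, where $\gamma\ll\alpha'\ll\alpha,\eps$. The expected number of intersecting pairs is at most $4r^3\alpha'^2t$. Discard intersecting pairs and non-absorbers. By the Chernoff and Markov inequalities, we obtain a family $\mathcal A$ of at most $\eps t$ disjoint absorbers containing at least $9\gamma t$ absorbers for each $Q$.

\emph{The matching.} Suppose $|I|\ge3$ and $(\chi,c)$ is not a parity obstruction. Call a set with $s$ vertices in each part \emph{right} if its parity is $sc$. If $V(G)$ is not right, there is an edge of parity $c+1$. In that case we put it in the matching and discard the absorbers that meet it. Either way, the remaining vertex set is right. Discarding one more absorber if necessary, we may assume that $V(\mathcal A)$ is right.

Greedily reserve $3\gamma t$ further disjoint non-exceptional edges of each admissible type. Then greedily cover the at most $r\beta t$ unused exceptional vertices by edges of parity $c$. Fewer than $\xi t$ vertices of each part have now been used, so the hypothesis gives a matching on almost all of the rest. Dropping one of its edges if necessary, we may assume that its vertex set is right.

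The uncovered vertices form a right set. Split it into at most $4\gamma t+1$ tuples, of which an even number have parity $c+1$. Using Fact~\ref{swap} and some reserved edges, we rearrange them into at most $7\gamma t$ admissible tuples. These are absorbed by distinct members of $\mathcal A$, which gives a perfect matching. If $|I|\le2$, the same construction works with all parity requirements omitted.
\end{proof}

\subsection{Recognizing a parity function}
\begin{lemma}\label{lin}
Let $t,k$ be large and $\phi:\binom Vk\to\F_2$. Suppose that $\sum_i\phi(e_i)=1$ with probability at least $1-\zeta$, for a random partition $e_1,\dots,e_t$ of $V$ into $k$-sets. Then there are $A\subseteq V$ and $c\in\F_2$ such that $\phi(e)\equiv|e\cap A|+c$ for all but an $O(\zeta)$ proportion of the $k$-sets $e$.
\end{lemma}
\begin{proof}
Write $\approx$ for equality in $\F_2$ with probability $1-O(\zeta)$, and write unions by juxtaposition. Exchanging subsets of equal size between $e_1$ and $e_2$ shows that
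\begin{equation}\label{square}
\phi(PQ)+\phi(P'Q)\approx\phi(PR)+\phi(P'R)
\end{equation}
for random disjoint $P,P',Q,R$ of any compatible sizes. This remains true if $Q$ and $R$ overlap, provided the joint distribution is invariant under permutations of $V$. To see this, compare both with a third random set disjoint from all the others.

Take random disjoint $P,Q,R$ of size $\lfloor k/2\rfloor$ and $Z$ of size $k\bmod2$. Put $\Delta:=\phi(PQZ)+\phi(QRZ)+\phi(RPZ)$. By \eqref{square}, replacing $P,Q,R$ in turn by fresh disjoint sets preserves $\Delta$ with probability $1-O(\zeta)$. Two triples chosen independently given $Z$ can both be compared with a third triple disjoint from them. So $\Delta\approx c_Z$ for some $c_Z$ depending only on $Z$. Theorem~\ref{dst}, applied to $T\mapsto\phi(TZ)+c_Z$, gives sets $A_Z\subseteq V\setminus Z$ with $\phi(TZ)\approx|T\cap A_Z|+c_Z$. For even $k$ we are done.

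For odd $k$, write $Z=\{z\}$. By \eqref{square}, $\phi(Tv)+\phi(Tz)\approx a(v,z)$ for some function $a$. Fix $z$ for which the last two error probabilities are $O(\zeta)$. For a random $k$-set $e\not\ni z$ and a random $v\in e$, we get $\phi(e)\approx|e\cap A_Z|+c_Z+b(v)$, where $b(v):=a(v,z)+1_{v\in A_Z}$. Using two vertices of $e$ shows that $b(v)\approx b$ for a constant $b$. Take $c:=c_Z+b$, and let $A$ be $A_Z$ with $z$ added if $b=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{nonext}}
Choose constants
\[
1/t,1/k\ll\kappa\ll\gamma'\ll\eps'\ll\xi\ll1/r\ll\gamma\ll\eps\ll\eta.
\]
Suppose (i) fails. Let $G$ be the block hypergraph of a random $(t,k,r)$-array. Since $H$ has no perfect matching, $G$ never has one.

\smallskip\noindent\textbf{Step 1: almost perfect matchings in $G$.}
We have $H(\emptyset)<1-\eta/2$, as otherwise half of the vertices would be $\eta$-strong. So by Lemma~\ref{infl}, the probability that a block has $H(B)\ge1-\eta/4$ and contains no $\eta$-strong vertex is $O(r^{-4/3}\eta^{-4})$. The expected number of blocks with $H(B)\ge1-\eta/4$ is therefore at most $(1-3\eta/4)t$. By Lemma~\ref{conc} and (C1), the following both hold with probability at least $1-\ee^{-2\gamma t}$:
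\begin{enumerate}
\item[(G1)] fewer than $(1-\eta/2)t$ blocks have $H(B)\ge1-\eta/4$;
\item[(G2)] $|G(S)-H(\bigcup S)|\le\eps/4$ for all legal sets $S$.
\end{enumerate}
Let $j:=\max\{1,\lfloor\ell^*/\lceil k/r\rceil\rfloor\}$. Then $j\le r/2$ and $|j/r-\ell^*/k|\le2/r$. Consider also the property
\begin{enumerate}
\item[(G3)] $H(\bigcup S)\ge1-\ee^{-(1-\ell^*/k)}-\eps/4$ for all legal $j$-sets $S$.
\end{enumerate}
If $\ell^*\ge\lceil k/r\rceil$, then (G3) always holds, by \eqref{star} and \eqref{sp}. Otherwise $j=1$, and (G3) holds with probability at least $\ee^{-\gamma t}$ by Lemma~\ref{good}. So (G1)--(G3) hold together with positive probability. If $\ell\ge0.3k$, they hold with probability at least $1-\ee^{-2\gamma t}$.

Suppose they hold. Deleting at most $\xi t$ vertices from each part changes normalized degrees by at most $r\xi$. If the resulting subgraph had no matching missing at most $4\gamma't$ vertices of each part, then Lemma~\ref{cover}(b), with $\eta/8$ in place of $\eta$, would contradict (G1) and (G2). Thus $G$ satisfies the matching hypothesis of Lemma~\ref{absorb}, with parameters $\gamma',\eps',\xi$.

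If $\ell<0.3k$, then (G2) and (G3) give $G(v)\ge1-\ee^{-0.7}-\eps>0.501$ for all $v$. Lemma~\ref{absorb}(a) then gives a perfect matching, a contradiction. Hence $\ell\ge0.3k$.

\smallskip\noindent\textbf{Step 2: the obstruction is determined locally.}
Two blocks have at most $\ell$ vertices in total. By \eqref{par}, (C1) and Lemma~\ref{absorb}(b), with probability at least $1-\ee^{-2\kappa t}$ all legal pairs have $G(S)\ge1/2-\eps'$ and $G$ has a parity obstruction $(\chi,c)$. Consider such an outcome.

The colouring $\chi$ is non-constant on some part, since otherwise every tuple would have parity $c$ and $\chi(V(G))=tc$. For a block $B$, let $N^*(B)$ be the set of completions of $B$ to a tuple of parity $c$. It contains the link of $B$. Two blocks of opposite colours in one part have complementary sets $N^*$, so each has measure at most $1/2+\eps'$. It follows that at most a $1/2+\eps'$ proportion of all tuples have parity $c$, and so the same bound holds for $N^*(B)$ in monochromatic parts. Therefore two blocks in one part have disjoint links if their colours differ, and links sharing measure at least $0.4$ otherwise.

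We now define two functions that depend only on $H$. For disjoint sets $B,B'$ of equal size, put $\partial(B,B'):=0$ if at least a quarter of the $(k-|B|)$-sets $T\subseteq V\setminus(B\cup B')$ satisfy $B\cup T,B'\cup T\in H$. Otherwise put $\partial(B,B'):=1$. For a sequence $\tau=(B_1,\dots,B_r)$ of disjoint sets with the block sizes, put $\phi(\tau):=0$ if at least a quarter of the sequences $\tau'=(B_i')$ disjoint from $\tau$ satisfy
\[
\textstyle\bigcup\tau'\in H\qquad\text{and}\qquad\sum_i\partial(B_i,B'_i)=0\text{ in }\F_2.
\]
Otherwise put $\phi(\tau):=1$.

By (C1), except with probability $\ee^{-2\kappa t}$, each of these proportions is within $0.1$ of the corresponding proportion in the array, for all pairs $B,B'$ in one column and all rows $\tau$. In that case $\partial(B,B')=\chi(B)+\chi(B')$. For a row $\tau$, the proportion in the array is then at least $0.4$ if $\chi(\tau)=c$, and $0$ otherwise. So $\phi(\tau)=\chi(\tau)+c$. Hence, with probability at least $1-\zeta$, where $\zeta:=\ee^{-\kappa t}$, the rows $\tau_1,\dots,\tau_t$ satisfy
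\begin{equation}\label{rows}
\sum_i\phi(\tau_i)=1,\qquad\text{and}\qquad\phi(\tau_i)=0\ \text{ whenever }\textstyle\bigcup\tau_i\in H.
\end{equation}

\smallskip\noindent\textbf{Step 3: from blocks to vertices.}
Resplitting the first row at random preserves the distribution of the array. By \eqref{rows}, it changes $\phi(\tau_1)$ with probability at most $2\zeta$. So if $\phi(e)$ denotes the majority value of $\phi$ over the splittings of a $k$-set $e$, then $\phi(\tau)=\phi(\bigcup\tau)$ with probability at least $1-2\zeta$.

Lemma~\ref{lin} now gives $A$ and $c'$ such that $\phi(e)\equiv|e\cap A|+c'$ for all but an $O(t\zeta)$ proportion of the $k$-sets. By the first part of \eqref{rows}, $|A|+tc'$ is odd. By the second, the edges of $H$ with $|e\cap A|\not\equiv c'$ have density $O(t\zeta)\le t^{-10}$. If $A$ were $\emptyset$ or $V$, then no $k$-set would have $|e\cap A|\equiv c'$, contradicting the density of $H$. So $P(A,c')\in\Hext(n,k)$, and (ii) holds. \qed

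\section*{Appendix}
\begin{proof}[Proof of Proposition~\ref{fail}]
We have $\sigma(2k,k,k-1)=1$. In a parity barrier we may assume $|A|\le k$. Let $j:=\min\{|A|,k-1\}$, and consider $(k-1)$-sets with $j$ and with $j-1$ vertices in $A$. One of them can be completed to an edge only by a vertex of $A$. So $\delta(2k,k,k-1)\le2$.

Form $H$ by choosing one set from each complementary pair of $k$-sets, independently and uniformly. Then $H$ has no perfect matching. The degree of a $(k-1)$-set is binomial with parameters $k+1$ and $1/2$, so it is at most $2$ with probability $O(k^22^{-k})$. Each such event depends on at most $2k(k+1)$ others. By the Lov\'asz Local Lemma, $\delta_{k-1}(H)\ge3$ with positive probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume $C\ge4$. The non-edges through a vertex of minimum degree in the space barrier have proportion
\[
\prod_{i=1}^{k-1}\Big(1-\frac{t-1}{n-i}\Big)\ge(1-1/k)^{k-1}>1/\ee.
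\]
In $P(A,c)$, the links of $u\in A$ and $v\notin A$ are complementary on the sets avoiding both. So one of the two has normalized degree at most $1/2+1/(2t)$. Hence for $t\ge C$, the condition $\delta_1(H)\ge(1-1/\ee)\binom{n-1}{k-1}$ implies \eqref{main}. For $t<C$, if $H$ has density at least $1-1/C$, then a random partition into $k$-sets contains fewer than one non-edge in expectation. So $c:=1-1/C$ works for all $n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFH} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012).
\bibitem{BCLM} F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey, Correlation and Brascamp--Lieb inequalities for Markov semigroups, \emph{Int. Math. Res. Not.} (2011).
\bibitem{CLZ} M. Cao, H. Liu and H. Zhang, A near-optimal linear range for the Erd\H{o}s matching conjecture, arXiv:2608.19118.
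\bibitem{DDGKS} R. David, I. Dinur, E. Goldenberg, G. Kindler and I. Shinkar, Direct sum testing, \emph{SIAM J. Comput.} 46 (2017).
\bibitem{DH} D. E. Daykin and R. H\"aggkvist, Degrees giving independent edges in a hypergraph, \emph{Bull. Austral. Math. Soc.} 23 (1981).
\bibitem{FJ} A. Ferber and V. Jain, Uniformity-independent minimum degree conditions for perfect matchings in hypergraphs, arXiv:1903.12207.
\bibitem{Fil} Y. Filmus, An orthogonal basis for functions over a slice of the Boolean hypercube, \emph{Electron. J. Combin.} 23 (2016).
\bibitem{Fin} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992).
\bibitem{FK} P. Frankl and A. Kupavskii, The Erd\H{o}s matching conjecture and concentration inequalities, \emph{J. Combin. Theory Ser. B} 157 (2022).
\bibitem{FLMW} P. Frankl, H. Lu, J. Ma and Y. Wu, Towards the Erd\H{o}s matching conjecture for 4-uniform hypergraphs: stability and applications, arXiv:2602.19230.
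\bibitem{Fu} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.
\bibitem{HPS} H. H\`an, Y. Person and M. Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, \emph{SIAM J. Discrete Math.} 23 (2009).
\bibitem{Han} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017).
\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, preprint on exact minimum degree thresholds for perfect matchings (2026), quoted from~\cite{HLWY2}.
\bibitem{HLWY2} J. Han, H. Lu, B. Wang and F. Yuan, Perfect matching in $k$-partite $k$-uniform hypergraphs, arXiv:2609.37290.
\bibitem{HN} Y. Han and Z. Nie, A sharp refinement of Samuels' inequality via cap moves, arXiv:2608.22816.
\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963).
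\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996).
\bibitem{KL} N. Keller and N. Lifshitz, The junta method for hypergraphs and the Erd\H{o}s--Chv\'atal simplex conjecture, \emph{Adv. Math.} 392 (2021).
\bibitem{Khan3} I. Khan, Perfect matchings in 3-uniform hypergraphs with large vertex degree, \emph{SIAM J. Discrete Math.} 27 (2013).
\bibitem{Khan4} I. Khan, Perfect matchings in 4-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 116 (2016).
\bibitem{KO} D. K\"uhn and D. Osthus, Matchings in hypergraphs of large minimum degree, \emph{J. Graph Theory} 51 (2006).
\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, Matchings in 3-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 103 (2013).
\bibitem{Ling} Z. Ling, On Samuels' conjecture, arXiv:2608.18392.
\bibitem{LM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015).
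\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.
\bibitem{NW} Z. Nie and J. Wei, On Feige's conjecture, arXiv:2607.24528.
\bibitem{Pik} O. Pikhurko, Perfect matchings and $K_4^3$-tilings in hypergraphs of large codegree, \emph{Graphs Combin.} 24 (2008).
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009).
\bibitem{TZ1} A. Treglown and Y. Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 119 (2012).
\bibitem{TZ2} A. Treglown and Y. Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs II, \emph{J. Combin. Theory Ser. A} 120 (2013).
\bibitem{TZ3} A. Treglown and Y. Zhao, A note on perfect matchings in uniform hypergraphs, \emph{Electron. J. Combin.} 23 (2016).
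\end{thebibliography}
\end{document}
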